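\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Scattering and minimal-mass rigidity for the mass-critical inhomogeneous nonlinear Schr\"odinger equation with $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mass-critical inhomogeneous nonlinear Schr\"odinger equation $iu_t+\Delta u=\pm|x|^{-b}|u|^ku$, where $n\ge2$, $0<b<2$ and $k=(4-2b)/n$, for data in $L^2(\R^n)$ with no symmetry. We prove that a non-scattering focusing solution with the mass of the ground state $Q$ is a standing wave or a pseudo-conformal image of one. This answers a question of X.~Liu (2026). We also prove scattering in the defocusing case and below the mass of $Q$, which is new for $n=2$ and for $n=3$, $b\ge3/2$. The scattering size is polynomial in the mass $M$ in the defocusing case. In the focusing case it is $O((M[Q]-M)^{-1/2})$, and this rate is optimal. As in the energy-critical work of Park (2023), we use Lorentz spaces and difference estimates in place of a minimal counterexample.
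\end{abstract}

\section{Introduction}

Let $n\ge2$, $0<b<2$, $k=(4-2b)/n$ and $\mu=\pm1$. This paper concerns the inhomogeneous nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{inls}
iu_t+\Delta u=\mu F(u),\qquad F(u):=|x|^{-b}|u|^ku,\qquad u(0)=\phi\in L^2(\R^n).
\end{equation}
It is \emph{defocusing} for $\mu=1$ and \emph{focusing} for $\mu=-1$. With $p=k+2$, the \emph{mass} and the \emph{energy} are
\[
M[f]=\|f\|_2^2,\qquad E[f]=\tfrac12\|\nabla f\|_2^2+\mu P[f],\qquad P[f]:=\frac1p\int|x|^{-b}|f|^p\,dx .
\]
The equation is \emph{mass-critical}, since its scaling $u\mapsto\lambda^{n/2}u(\lambda^2t,\lambda x)$ preserves $M$. A solution \emph{scatters} forward if it exists for all $t\ge0$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. Its \emph{scattering size} on an interval $I$ is
\[
S_I(u)=\int_I\int_{\R^n}|x|^{-b}|u|^p\,dx\,dt .
\]
The \emph{ground state} $Q$ is the unique positive radial $H^1$ solution of $-\Delta Q+Q=F(Q)$. It gives the non-scattering focusing solution $e^{it}Q$.

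For $b=0$, Dodson proved scattering for $L^2$ data in the defocusing case and below the ground state mass; see \cite{D12,D16,D15}. At that mass, Merle \cite{Merle} classified the $H^1$ solutions that blow up in finite time. Dodson \cite{D23,D24} classified all non-scattering $L^2$ solutions for $n\le15$. A Hartree analogue is due to Ma, Miao and Zheng \cite{MMZ}.

For $b>0$, Genoud \cite{Genoud} identified $M[Q]$ as the threshold for global existence in $H^1$. Combet and Genoud \cite{CG} classified finite-time $H^1$ blow-up at the threshold. Aloui and Tayachi \cite{AT} developed the critical local theory in Lorentz spaces. Liu, Miao and Zheng \cite{LMZ} then proved $L^2$ scattering, in the defocusing case and below $M[Q]$, for $n\ge3$ and $b<\min(2,n/2)$. Their proof is by concentration compactness and gives no explicit bound. Recently Liu \cite{Liu} classified the non-scattering solutions of mass $M[Q]$ in the same range, assuming $\phi\in H^1$, and also $x\phi\in L^2$ if $b\le1/2$. He observed that Dodson's argument uses a smoothness of $Q$ that is lost for $b>0$, and posed the $L^2$ classification as an open problem.

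We prove the following two theorems. The second solves this problem.

\begin{thrm}\label{thm:bound}
Let $n\ge2$, $0<b<2$ and $\phi\in L^2(\R^n)$. If $\mu=-1$, assume $M[\phi]<M[Q]$. Then the solution of \eqref{inls} is global, scatters in both time directions, and satisfies
\[
S_\R(u)\le\begin{cases}C(1+M[\phi])^C&\text{if }\mu=1,\\ C(M[Q]-M[\phi])^{-1/2}&\text{if }\mu=-1,\end{cases}
\]
where $C=C(n,b)$. For $\mu=-1$ and $\phi=aQ$ with $a<1$ close to $1$, we also have $S_\R(u)\ge c(M[Q]-M[\phi])^{-1/2}$.
\end{thrm}

\begin{thrm}\label{thm:rigid}
Let $n\ge2$, $0<b<2$, $\mu=-1$, and let $\phi\in L^2(\R^n)$ satisfy $M[\phi]=M[Q]$. Let $[0,T)$ be the maximal forward lifespan of the solution $u$, and suppose that $u$ does not scatter forward. Then, for some $\gamma\in\R$ and $\lambda>0$,
\begin{align*}
u(t,x)&=e^{i\gamma+i\lambda^2t}\lambda^{n/2}Q(\lambda x)&&\text{if }T=\infty,\\
u(t,x)&=e^{i\gamma+\frac{i\lambda^2}{T-t}-\frac{i|x|^2}{4(T-t)}}\Big(\frac{\lambda}{T-t}\Big)^{n/2}Q\Big(\frac{\lambda x}{T-t}\Big)&&\text{if }T<\infty.
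\end{align*}
\end{thrm}

\begin{remk}
In particular, a datum of mass $M[Q]$ that is not radial, or not in $H^1$, scatters in both directions. Theorem \ref{thm:rigid} is new even for $H^1$ data when $n=2$, when $b\le1/2$, and when $n=3$, $b\ge3/2$. The power law in Theorem \ref{thm:bound} contrasts with the logarithmic law found by Duyckaerts and Merle \cite{DM} for energy-critical equations. We do not treat $n=1$, because we need Strichartz estimates with time exponent close to $2$.
\end{remk}

The framework comes from Park \cite{Park}, who adapted the arguments of Bourgain \cite{Bourgain} and Tao \cite{Tao} to the energy-critical INLS. One regards the weight as an element of a weak Lebesgue space and cuts time into intervals of equal scattering size. One then counts the intervals with a Morawetz inequality and an estimate for differences of the solution.

We take differences along dilations instead of translations, since the weight is an eigenfunction of dilations. Our Morawetz multiplier is an average of such differences. It is bounded on $L^2$ and scale invariant, so each interval contributes in the same way whatever its length. The nonlinear error is quadratic in the differences, and the weight makes it small. No Sobolev regularity of $F(u)$ is needed, and the high derivatives that fall on $Q$ are powers of $x\cdot\nabla$, which do not see its singularity.

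Several other ingredients are borrowed. Bounded functions of the dilation generator were used as monotone observables by Soffer \cite{Soffer} and by Liu and Soffer \cite{LS}. Deriving Strichartz bounds from smoothing bounds by duality is a familiar device; see \cite{BPST}. The outline of Section \ref{sec:rigid} (decay of the distance to the ground states, monotonicity of the scale, vanishing of the energy) is that of Dodson \cite{D23,D24}. It relies on the modulation theory of Weinstein \cite{Weinstein} and of Merle and Rapha\"el \cite{MR}. In the last step we mollify in time and use a commutator in the manner of Constantin, E and Titi \cite{CET}.

Constants, including those in $\lesssim$ and $\approx$, depend only on $n$ and $b$ unless we say otherwise. We write $\ip fg=\operatorname{Re}\int f\bar g\,dx$, and $\dist$ is the distance in $L^2$.

\section{Local Theory and Basic Estimates}

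\subsection{Lorentz Spaces and Spacetime Norms}

For $0<s\le1$ define the admissible pair $(p_s,q_s)$ by
\[
\frac2{p_s}=1-s,\qquad\frac1{q_s}=\frac12-\frac{1-s}n .
\]
We use the inclusion $L^{q,2}\subset L^q$ for $q\ge2$ and two known estimates.

\begin{prop}[\cite{ONeil}; {\cite[Theorem 10.1]{KT}}, \cite{AT}]\label{prop:lorentz}
If $1/q=1/r_1+1/r_2$, with all exponents in $(1,\infty)$, then $\|fg\|_{L^{q,2}}\lesssim\|f\|_{L^{r_1,\infty}}\|g\|_{L^{r_2,2}}$. If $iz_t+\Delta z=G$ on an interval containing $t_0$, then for $0<s,\tilde s\le1$,
\[
\|z\|_{L_t^{p_s}L_x^{q_s,2}}\lesssim_{s,\tilde s}\|z(t_0)\|_2+\|G\|_{L_t^{p_{\tilde s}'}L_x^{q_{\tilde s}',2}} .
\]
\end{prop}

Put $\theta=b/2$ and fix $0<\nu\le\theta(1-\theta)/(10n)$. With $1/\tilde q=1/q_\nu+\theta/n$, let
\begin{gather*}
\|f\|_Y=\big\||x|^{-\theta}f\big\|_{\tilde q},\qquad X=L_t^{p_\nu}Y,\qquad\|u\|_{L^p_b(I)}=S_I(u)^{1/p},\\
X_1=L_t^{p_s}L_x^{q_s}\ \text{ with }s=\frac\nu{1-\theta},\qquad V=L_t^{p_s}L_x^{q_s}\ \text{ with }s=1-\frac{2\nu}k .
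\end{gather*}
Let $\cS$ be the intersection of the spaces $L_t^{p_s}L_x^{q_s,2}$ for $s\in\{1,\nu,\frac\nu{1-\theta},1-\frac{2\nu}k,\frac kp\}$. Let $\cN$ be the sum of the corresponding spaces $L_t^{p_s'}L_x^{q_s',2}$. Since $|x|^{-a}\in L^{n/a,\infty}$, Proposition \ref{prop:lorentz} gives
\[
\cS\subset X\cap X_1\cap V\cap L^p_b,\qquad X'+(L^p_b)'+L^1_tL^2_x\subset\cN,\qquad H^1\subset Y .
\]
H\"older's inequality gives
\begin{align}
\big\||x|^{-b}|f|^kg\big\|_{X'}&\le\|f\|_V^k\|g\|_X,\label{holder}\\
\|g\|_X&\le\big\||x|^{-1}g\big\|_{L^2_{t,x}}^\theta\|g\|_{X_1}^{1-\theta}.\label{interp}
\end{align}

\subsection{The Ground State}

In this subsection $\mu=-1$. Define
\[
U_\sigma f(x)=e^{n\sigma/2}f(e^\sigma x),\qquad\Lambda=x\cdot\nabla+\frac n2,\qquad\cQ=\{e^{i\gamma}U_\sigma Q:\gamma,\sigma\in\R\}.
\]
The group $U_\sigma=e^{\sigma\Lambda}$ is unitary on $L^2$. Its norm is $O(e^{C|\sigma|})$ on every space we use, and
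\begin{equation}\label{cov}
\nabla U_\sigma=e^\sigma U_\sigma\nabla,\qquad F(U_\sigma f)=e^{2\sigma}U_\sigma F(f),\qquad P[U_\sigma f]=e^{2\sigma}P[f].
\end{equation}

We recall the following facts from \cite{Genoud,CG} and the references there. The function $Q$ is bounded, radially nonincreasing and exponentially decaying. The functional $P$ is weakly sequentially continuous on $H^1$, and
\begin{equation}\label{GN}
2P[f]\le(M[f]/M[Q])^{k/2}\|\nabla f\|_2^2 .
\end{equation}
Finally, $\cQ=\{f\in H^1:M[f]=M[Q],\ E[f]=0\}$. This set is closed in $L^2$.

\begin{lem}\label{lem:gap}
For every $a>0$ there is $c(a)>0$ such that $2P[f]\le(1-c(a))\|\nabla f\|_2^2$ whenever $f\in H^1$, $M[f]\le M[Q]$ and $\dist(f,\cQ)\ge a$.
\end{lem}

\begin{proof}
Otherwise, after scaling, there are such $f_m$ with $\|\nabla f_m\|_2=1$ and $2P[f_m]\to1$. A weak limit $f$ has $2P[f]=1$. By \eqref{GN}, $M[f]=M[Q]$ and $\|\nabla f\|_2=1$. So $f\in\cQ$ and the convergence is strong, a contradiction.
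\end{proof}

The linearized operator is $\cL=-\Delta+1-F'(Q)$. On real and imaginary parts it acts as $L_+=-\Delta+1-(k+1)|x|^{-b}Q^k$ and $L_-=-\Delta+1-|x|^{-b}Q^k$. Direct computation gives
\begin{equation}\label{alg}
L_-Q=0,\qquad L_+Q=-kF(Q),\qquad L_+\Lambda Q=-2Q,\qquad L_-(|x|^2Q)=-4\Lambda Q .
\end{equation}

\begin{lem}\label{lem:Q}
\emph{(i)} For each $m\ge0$, $|\Lambda^mQ|\lesssim_m\langle x\rangle^mQ$. Moreover $\Lambda^mQ\in H^1$ and $\Delta\Lambda^mQ\in Y'$.

\emph{(ii)} For $g\in H^1$, $\ \ip{\cL g}g\ge c\|g\|_{H^1}^2-C\big(\ip gQ^2+\ip g{iQ}^2+\ip g{\Lambda Q}^2\big)$.
\end{lem}

\begin{proof}
(i) Let $r=|x|$. Integrating the radial equation gives $rQ'=O(r^{2-b})$ near $0$. For $r\ge1$, Harnack's inequality and the interior gradient estimate give $|Q'|\lesssim Q$. The pointwise bounds now follow by induction from
\[
(r\partial_r)^2Q+(n-2)r\partial_rQ=r^2Q-r^{2-b}Q^{k+1}.
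\]
They show that $\Delta\Lambda^mQ=(\Lambda+2)^m(Q-F(Q))$ lies in $Y'\subset H^{-1}$.

(ii) Since $Q>0$, we have $L_-\ge0$ with kernel $\R Q$. Since $Q$ minimizes $E$ at its mass, $L_+\ge0$ on $Q^\perp$. We check that $\ker L_+=0$. For $n\ge3$ this is in \cite{dBF}; we follow the argument of \cite{CGNT}.

A radial null function $g\neq0$ would be a second radial eigenfunction. By Sturm's theorem it would change sign exactly once, say at $r_0$. By \eqref{alg} it is orthogonal to $Q\,(r^{-b}Q^k-r_0^{-b}Q(r_0)^k)$, which also changes sign exactly at $r_0$. This is impossible.

On spherical harmonics of degree $l\ge1$, $L_+$ acts as a nonnegative radial operator $L_l$ that increases strictly with $l$. So only $L_1$ can have a kernel. It would be spanned by a positive, exponentially decaying $g$ with $g=O(r)$ and $g'=O(1)$ at $0$. Differentiating the equation of $Q$ gives $L_1Q'=-br^{-b-1}Q^{k+1}<0$. We pair this with $g$ and integrate by parts. The boundary terms at the origin are $O(r^{n-b})$, so we obtain a contradiction.

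If now $g\perp Q$ and $\ip{L_+g}g=0$, then $L_+g\in\R Q$, and so $g\in\R\Lambda Q$. Thus $\cL$ is positive on $\{Q,iQ,\Lambda Q\}^\perp$. As $F'(Q)$ is a compact form on $H^1$, (ii) follows.
\end{proof}

For $\psi\in\cQ\cup\{0\}$ we set
\begin{gather*}
N(\psi,\eps)=F(\psi+\eps)-F(\psi),\qquad N_2(\psi,\eps)=N(\psi,\eps)-F'(\psi)\eps,\\
\Gamma(\psi,\eps)=P[\psi+\eps]-P[\psi]-\ip{F(\psi)}\eps\ge0 .
\end{gather*}
The gradient of $\Gamma$ in $\eps$ is $N$, and
\begin{equation}\label{lip}
|N(\psi,\eps)-N(\psi,\eps')|\lesssim|x|^{-b}(|\psi|+|\eps|+|\eps'|)^k|\eps-\eps'| .
\end{equation}
Let $\kappa=\min(k,1)$. For $\psi=e^{i\gamma}\lambda^{n/2}Q(\lambda x)$ put $\tilde\psi=\langle\lambda x\rangle^{2/\kappa}|\psi|$, and put $\tilde\psi=0$ for $\psi=0$. Then
\begin{align}
|\partial_\sigma N(U_\sigma\psi,\eps)|&\lesssim|x|^{-b}(U_\sigma\tilde\psi+|\eps|)^k|\eps|,\label{p1}\\
|\partial_\sigma^m\Gamma(U_\sigma\psi,\eps)|&\lesssim\int|x|^{-b}(U_\sigma\tilde\psi+|\eps|)^k|\eps|^2\,dx\qquad(m=0,1,2),\label{p2}\\
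\langle\lambda x\rangle^2|\psi|\,|N_2(\psi,\eps)|&\lesssim|x|^{-b}(\tilde\psi+|\eps|)^k|\eps|^2,\label{p3}\\
|2\Gamma(\psi,\eps)-\ip{F'(\psi)\eps}\eps|&\lesssim\int|x|^{-b}(|\psi|+|\eps|)^{k-\kappa}|\eps|^{2+\kappa}\,dx.\label{p4}
\end{align}
To verify these, take $\psi=Q$ and $\sigma=0$. Where $|\eps|\le Q/2$, use Taylor's formula and Lemma \ref{lem:Q}(i). Where $|\eps|>Q/2$, estimate each term separately. There, any term containing a $\sigma$-derivative has a factor $O(\langle x\rangle^2Q)$, and $\langle x\rangle^2Q\lesssim\tilde\psi^\kappa|\eps|^{1-\kappa}$.

\subsection{Local Well-posedness and Modulation}

By H\"older's inequality,
\begin{equation}\label{lwp}
\|F(u)-F(u')\|_{(L^p_b)'}\lesssim(\|u\|_{L^p_b}+\|u'\|_{L^p_b})^k\|u-u'\|_{L^p_b}.
\end{equation}
The usual contraction argument in $L^p_b$ (compare \cite{AT}) therefore gives, for each $\phi\in L^2$, a unique maximal solution in $C_tL^2\cap L^p_{b,\mathrm{loc}}$. It lies in $\cS$ locally in time and conserves mass. If its scattering size on the forward lifespan is finite, then it scatters forward.

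\begin{lem}\label{lem:local}
There are $\eta,\eps_0>0$ with the following properties. Let $I$ be a compact interval with $\eta\le S_I(u)\le2\eta$. Then $\|u\|_{\cS(I)}\lesssim\|\phi\|_2$.

Suppose also that $\mu=-1$ and $d:=\min_I\dist(u(t),\cQ)\le\eps_0$. Then $u(t)$ has a unique nearest point $\psi(t)=e^{i\gamma(t)}\lambda(t)^{n/2}Q(\lambda(t)x)$ in $\cQ$ for $t\in I$. The remainder $\eps=u-\psi$ satisfies
\begin{gather}
\ip\eps{i\psi}=\ip\eps{\Lambda\psi}=0,\label{orth}\\
i\eps_t+\Delta\eps=-N(\psi,\eps)-(\lambda^2-\gamma')\psi-i(\lambda'/\lambda)\Lambda\psi,\label{epseq}\\
|I|\approx\lambda(t)^{-2},\qquad\|\eps\|_{\cS(I)}+\int_I\big(|\gamma'-\lambda^2|+|\lambda'/\lambda|\big)dt\lesssim d.\label{mod}
\end{gather}
The constants are unaffected by decreasing $\eps_0$.
\end{lem}

\begin{proof}
For small $\eta$ the first bound follows from \eqref{lwp} and the Strichartz estimates. Let the minimum $d$ be attained at $t_*$. By symmetry we may assume that $t_*=0$ and $\|u(0)-Q\|_2=d$. On any subinterval containing $0$ on which $e^{it}Q$ has scattering size at most $4\eta$, \eqref{lwp} gives $\|u-e^{it}Q\|_\cS\lesssim d$. For $\eps_0\ll\eta^{1/p}$, a continuity argument extends this to $I$ and shows that $S_I(e^{it}Q)\approx\eta$. Hence $|I|\approx1$.

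The implicit function theorem gives a unique nearest point, determined by \eqref{orth}. Its parameters are within $O(d)$ of those of $e^{it}Q$, so $\|\eps\|_{\cS(I)}\lesssim d$. They are absolutely continuous, because $\ip{u(t)}\chi$ is so whenever $\chi\in H^1$ and $\Delta\chi\in Y'$. Equation \eqref{epseq} follows from $-\Delta\psi+\lambda^2\psi=F(\psi)$. Differentiating \eqref{orth} gives
\[
|\gamma'-\lambda^2|+|\lambda'/\lambda|\lesssim\|\eps\|_2+\|\eps\|_Y+\|N(\psi,\eps)\|_{Y'} .
\]
We integrate this using \eqref{holder} and \eqref{lip}.
\end{proof}

\subsection{A Scale-invariant Morawetz Identity}

For $R$ larger than a fixed constant, define
\begin{gather*}
A_R=R(R-1+\Lambda)^{-1}=\int_0^\infty Re^{-(R-1)\sigma}U_{-\sigma}\,d\sigma,\\
T_R=\mathrm{p.v.}\int_\R K_R(\sigma)U_\sigma\,d\sigma,\qquad K_R(\sigma)=\frac{Re^{-R|\sigma|}}{2\sinh\sigma},\qquad Z_R(f)=\tfrac12\ip{T_Rf}{if}.
\end{gather*}
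Formally $A_R\to1$ and $T_R\to\Lambda$ as $R\to\infty$. The operators $A_R$ are uniformly bounded on the spaces above and on $H^{\pm2}$. The operator $T_R$ is skew-adjoint and preserves real functions.

The map $f\mapsto e^{ns/q}f(e^sy)$ identifies $L^q(\R^n)$ with $L^q(\R\times\mathbb S^{n-1})$. It turns $T_R$ into a convolution in $s$. Up to reflection, the kernel is $\frac R{2\sigma}1_{|\sigma|\le1/R}$ plus a function of $L^1$ norm $O(R)$. By the bounds for the truncated Hilbert transform and real interpolation, $T_R$ has norm $O(R)$ on $L^{q,2}$ for $1<q<\infty$, and the principal value converges strongly. By \eqref{cov}, the same holds on $H^1$ and $H^2$.

\begin{lem}[Morawetz identity]\label{lem:mor}
If $z\in C_tL^2$ solves $iz_t+\Delta z=G\in\cN$ on $I=[t_-,t_+]$, then
\begin{gather}
Z_R(z(t_+))-Z_R(z(t_-))=\int_I\big(\|\nabla A_Rz\|_2^2+\ip G{T_Rz}\big)dt,\label{mor}\\
\|\nabla A_Rz\|_{L^2_{t,x}}+\|\nabla A_R^*z\|_{L^2_{t,x}}\lesssim R^{1/2}\big(\|z(t_+)\|_2+\|G\|_\cN\big).\label{smooth}
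\end{gather}
\end{lem}

\begin{proof}
Let $f\in H^1$. Since $\ip{U_\sigma\nabla f}{\nabla f}$ is even in $\sigma$, \eqref{cov} gives
\begin{equation}\label{kin}
\ip{-\Delta f}{T_Rf}=\int_0^\infty Re^{-R\sigma}\ip{U_{-\sigma}\nabla f}{\nabla f}\,d\sigma=\|R(R+\Lambda)^{-1}\nabla f\|_2^2=\|\nabla A_Rf\|_2^2 .
\end{equation}
For smooth data and forcing, $\frac d{dt}Z_R(z)=\ip{iz_t}{T_Rz}$, which proves \eqref{mor}. The bounds for $T_R$ and the Strichartz estimates then give \eqref{smooth} for $A_R$. The bound for $A_R^*$ follows from the spectral theorem, since $\nabla A_R^*=R(R-2-\Lambda)^{-1}\nabla$. The general case follows by density.
\end{proof}

\begin{lem}\label{lem:diff}
If $h=(1-A_R)z$, then
\begin{align}
\|(U_\sigma-1)z\|_X&\lesssim e^{C|\sigma|}(1+R|\sigma|)\big(\|h\|_X+R^{-1}\|z\|_X\big),\label{d1}\\
\|h\|_X&\lesssim R^{-\theta/2}\big(R^{-1/2}\|\nabla A_Rz\|_{L^2_{t,x}}+\|h\|_{X_1}\big).\label{d2}
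\end{align}
\end{lem}

\begin{proof}
Let $v=A_Rz$, so that $(\Lambda-1)v=Rh$. Then
\[
(e^{-\sigma}U_\sigma-1)z=(e^{-\sigma}U_\sigma-1)h+R\int_0^\sigma e^{-s}U_sh\,ds,
\]
which gives \eqref{d1}. Also $Rh/|x|=\partial_rv+\frac{n-2}{2|x|}v$ has $L^2$ norm $O(\|\nabla v\|_2)$. This is immediate for $n=2$ and follows from Hardy's inequality for $n\ge3$. Now \eqref{interp} gives \eqref{d2}.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

\subsection{Counting the Intervals}

In this section either $\mu=1$, or $\mu=-1$ and $M[\phi]\le M[Q]$. If $\mu=1$, we put $\delta=0$ and allow constants to depend polynomially on $1+M[\phi]$. If $\mu=-1$, we put $\delta=M[Q]-M[\phi]$.

Consider consecutive compact intervals $I_j$ with $\eta\le S_{I_j}(u)\le2\eta$. We call $I_j$ \emph{good} if $\mu=-1$ and $\min_{I_j}\dist(u(t),\cQ)\le\eps_0$. In that case $d_j$ denotes this minimum, and $u=\psi+\eps$ as in Lemma \ref{lem:local}. Otherwise $I_j$ is \emph{bad}, and we put $d_j=1$, $\psi=0$ and $\eps=u$. In both cases $\|\eps\|_{\cS(I_j)}\lesssim d_j$.

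The main estimate is the following. It is proved in Subsection \ref{sub:prop}.

\begin{prop}\label{prop:main}
There is a constant $R_0$ with the following property. Let $I=[t_-,t_+]$ be the union of $J$ consecutive intervals $I_j$, and let $\alpha=\|\eps(t_-)\|_2+\|\eps(t_+)\|_2$, with the values taken from inside $I$. If $R\ge R_0$ and $J\le R^{1+\theta/2}$, then
\begin{gather}
\sum_j(d_j^2+\delta)\lesssim\alpha+R\alpha^2+JR^{-4},\label{main1}\\
Z_R(u(t_+))-Z_R(u(t_-))\ge-C\big(R^{-\theta/4}(\alpha+R\alpha^2)+JR^{-4}\big).\label{main2}
\end{gather}
\end{prop}

\begin{cor}\label{cor:decay}
Let $\mu=-1$ and $\ell\ge1$. For consecutive intervals $I_{j-4\ell},\dots,I_{j+4\ell}$,
\[
\sum_{|i-j|\le\ell}(d_i^2+\delta)\lesssim\ell^{-1}.
\]
\end{cor}

\begin{proof}
Fix a finite family of consecutive intervals. Let $\Theta$ be the maximum of $\ell\sum_{|i-j|\le\ell}(d_i^2+\delta)$ over all $(j,\ell)$ such that $I_{j\pm4\ell}$ belong to the family, and take a maximizing pair. If $\ell$ is at most a large constant, then $\Theta\lesssim1$.

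Otherwise let $\ell'=\lfloor\ell/2\rfloor$. The pairs $(j\pm(\ell+\ell'),\ell')$ are among those considered. Hence there are indices $i_\pm$ with $\ell\le\pm(i_\pm-j)\le2\ell$ and $d_{i_\pm}^2\lesssim\Theta\ell^{-2}$. Apply \eqref{main1} to $I_{i_-}\cup\dots\cup I_{i_+}$ with $R=\ell^{1-\theta/4}$. This is allowed because $R^{1+\theta/2}\ge\ell^{1+\theta/8}\ge5\ell$. We obtain $\Theta\lesssim\Theta^{1/2}+\ell^{-\theta/4}\Theta+1$, and so $\Theta\lesssim1$.
\end{proof}

We can now prove Theorem \ref{thm:bound}. Take a compact subinterval of the lifespan with scattering size at least $\eta$, and divide it into $J$ intervals as above. If $\mu=1$, then \eqref{main1} with $R=\max(R_0,J^{1/(1+\theta/2)})$ gives $J\lesssim R$, and hence $J\le C(1+M[\phi])^C$. If $\mu=-1$ and $J$ is large, then Corollary \ref{cor:decay} with $\ell\approx J$ gives $\delta J\lesssim J^{-1}$. These bounds do not depend on the subinterval, so $u$ is global and scatters.

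For the lower bound, let $\phi=aQ$. The solution is global in $H^1$, conserves energy and obeys the virial identity \cite{Genoud,CG}. Thus
\[
\|xu(t)\|_2^2=\|x\phi\|_2^2+8E[\phi]t^2,\qquad E[\phi]=\tfrac12a^2(1-a^k)\|\nabla Q\|_2^2\approx\delta .
\]
For $|t|\le\delta^{-1/2}$, the uncertainty principle gives $\|\nabla u(t)\|_2\gtrsim1$. Hence $P[u(t)]=\frac12\|\nabla u(t)\|_2^2-E[\phi]\gtrsim1$ if $\delta$ is small, and $S_\R(u)\gtrsim\delta^{-1/2}$.

\subsection{Proof of Proposition \ref{prop:main}}\label{sub:prop}

Norms are taken over $I$ unless indicated. Write $N,N_2,\Gamma$ for the values at $(\psi,\eps)$, and put
\begin{gather*}
v=A_R\eps,\qquad h=\eps-v,\\
B(R)=\|\nabla v\|_{L^2_{t,x}}^2+\sum_j(d_j^2+\delta),\qquad\Omega(R)=\|h\|_X+R^{-1}\|\eps\|_X .
\end{gather*}
By \eqref{smooth} applied to $u$, the quantity $B^*=\sup_{R'\ge R}B(R')/R'$ is finite. Summing over the intervals gives
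\begin{equation}\label{sums}
\|\tilde\psi\|_V^k+\|\eps\|_V^k\lesssim J^\nu\le R^{\theta/4},\qquad\|\eps\|_X^2\lesssim B(R),\qquad\sum_j\|h\|_{X(I_j)}^2\le J^\nu\|h\|_X^2 .
\end{equation}
We need the following difference estimate, which is proved in Subsection \ref{sub:diff}.

\begin{lem}\label{lem:omega}
Under the hypotheses of Proposition \ref{prop:main}, $\ \Omega(R)^2\lesssim R^{-\theta/2}(\alpha^2+B(R)/R)$.
\end{lem}

By \eqref{mor}, the increment of $Z_R(u)$ equals $\int_I\cD\,dt$, where
\[
\cD=\|\nabla A_Ru\|_2^2+\mu\ip{F(u)}{T_Ru}.
\]

\emph{Step 1: the nonlinear term.} Define $\mathcal R(t)$ by
\begin{equation}\label{NT}
\ip N{T_R\eps}=2\Gamma-\ip{N_2}{\Lambda\psi}+\mathcal R .
\end{equation}
We claim that
\begin{equation}\label{rem}
\int_I|\mathcal R|\,dt+\sum_j\|h\|_{X(I_j)}^2\lesssim R^{1-\theta/4}(\alpha^2+B^*).
\end{equation}
Let $g(\sigma)=\Gamma(U_{-\sigma}\psi,\eps)$. Then $\Gamma(\psi,U_\sigma\eps)=e^{2\sigma}g(\sigma)$ by \eqref{cov}, and $g'(0)=-\ip{N_2}{\Lambda\psi}$. Taylor's formula in $\eps$, with \eqref{lip} and \eqref{holder}, gives
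\[
\int_I\big|\ip N{(U_\sigma-1)\eps}-e^{2\sigma}g(\sigma)+g(0)\big|\,dt\lesssim J^\nu e^{C|\sigma|}\|(U_\sigma-1)\eps\|_X^2 .
\]
Taylor's formula in $\sigma$, with \eqref{p2}, gives
\[
\int_I\big|e^{2\sigma}g(\sigma)-g(0)-\sigma(2g(0)+g'(0))\big|\,dt\lesssim J^\nu e^{C|\sigma|}\sigma^2\|\eps\|_X^2 .
\]
The kernel $K_R$ is odd and $\int\sigma K_R\,d\sigma=1+O(R^{-2})$. Integrating against it, we find
\[
\int_I|\mathcal R|\,dt\lesssim J^\nu\Big(R^{-1}\|\eps\|_X^2+\int|K_R(\sigma)|e^{C|\sigma|}\|(U_\sigma-1)\eps\|_X^2\,d\sigma\Big).
\]
By \eqref{d1}, the first term in the bracket and the region $|\sigma|\ge1/R$ contribute $O(R\,\Omega(R)^2)$. For $|\sigma|<1/R$, we use \eqref{d1} and Lemma \ref{lem:omega} with $1/|\sigma|$ in place of $R$. They give $\|(U_\sigma-1)\eps\|_X^2\lesssim|\sigma|^{\theta/2}(\alpha^2+B^*)$. As $|K_R|\le R/|\sigma|$, the whole bracket is $O(R^{1-\theta/2}(\alpha^2+B^*))$. Together with \eqref{sums}, this proves \eqref{rem}.

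In the next two steps we show that, for every $j$,
\begin{equation}\label{lower}
\int_{I_j}(\cD+|\mathcal R|)\,dt\ge c\Big(\int_{I_j}\|\nabla v\|_2^2\,dt+d_j^2+\delta\Big)-C\big(\|h\|_{X(I_j)}^2+R^{-4}\big).
\end{equation}

\emph{Step 2: bad intervals.} Here $\cD=\|\nabla v\|_2^2+2\mu P[u]+\mu\mathcal R$ and $\int_{I_j}P[u]\,dt\gtrsim1$. This settles the case $\mu=1$.

Let $\mu=-1$ and $f=(1-1/R)v$. Since $\Lambda$ is skew-adjoint, $\ip uf=M[f]$. Therefore
\[
\|u-f\|_2^2=M[u]-M[f]\le M[Q]-M[f]\lesssim\dist(f,\cQ).
\]
As $\dist(u,\cQ)>\eps_0$, it follows that $\dist(f,\cQ)\gtrsim\eps_0^2$. For large $R$, Lemma \ref{lem:gap} now gives $2P[v]\le(1-c)\|\nabla v\|_2^2$. Also $\int_{I_j}|P[u]-P[v]|\,dt\lesssim\|h\|_{X(I_j)}$ by \eqref{holder}. Hence
\[
\int_{I_j}\big(\|\nabla v\|_2^2-2P[u]\big)dt\ge\frac c2\int_{I_j}\big(\|\nabla v\|_2^2+2P[u]\big)dt-C\|h\|_{X(I_j)},
\]
and Young's inequality gives \eqref{lower}.

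\emph{Step 3: good intervals.} Rescale so that $\lambda\approx1\approx|I_j|$. Polarizing \eqref{kin} and extending to $\eps\in L^2\cap L^{q_\nu,2}$ by density, we have for almost every $t$
\[
2\ip{\nabla A_R\psi}{\nabla v}=\ip{-\Delta\psi}{T_R\eps}+\ip\eps{-\Delta T_R\psi}.
\]
The equation of $\psi$ and the skew-adjointness of $T_R$ then give
\[
\cD=\ip\eps{(\lambda^2-\Delta)T_R\psi}-\ip N{T_R\psi}+\|\nabla v\|_2^2-\ip N{T_R\eps}.
\]
By Lemma \ref{lem:Q}(i),
\[
\frac{(U_\sigma-U_{-\sigma})\psi}{2\sinh\sigma}=\Lambda\psi+O(\sigma^2e^{C|\sigma|})
\]
in the norm $\|\cdot\|_{H^1}+\|\Delta\cdot\|_{Y'}$. In the same norm, therefore,
\begin{equation}\label{TQ}
T_R\psi=\Lambda\psi+O(R^{-2}).
\end{equation}
So replacing $T_R\psi$ by $\Lambda\psi$ changes $\int_{I_j}\cD\,dt$ by $O(R^{-2}d_j)$. By \eqref{alg}, the first two terms of $\cD$ then become $-2\lambda^2\ip\eps\psi-\ip{N_2}{\Lambda\psi}$. The $N_2$ term cancels the one in \eqref{NT}. Conservation of mass gives
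\begin{equation}\label{massid}
-2\ip\eps\psi=\delta+\|\eps\|_2^2 .
\end{equation}
Using also \eqref{p4} and \eqref{holder}, we arrive at
\begin{multline*}
\int_{I_j}(\cD+\mathcal R)\,dt=\int_{I_j}\Big(\lambda^2(\delta+\|\eps\|_2^2)+\|\nabla v\|_2^2-\ip{F'(\psi)v}v\Big)dt\\
+O\big(R^{-2}d_j+d_j^{2+\kappa}+d_j\|h\|_{X(I_j)}\big).
\end{multline*}

We have $\|v\|_2\le\frac R{R-1}\|\eps\|_2$. For $\chi\in\{\psi,i\psi,\Lambda\psi\}$ we have $\|(1-A_R^*)\chi\|_2\lesssim R^{-1}$. So \eqref{orth} and \eqref{massid} give
\[
\ip v\chi^2\lesssim R^{-2}\|\eps\|_2^2+\|\eps\|_2(\delta+\|\eps\|_2^2).
\]
By Lemma \ref{lem:Q}(ii), the integrand on the right above is at least $c(\delta+\|\eps\|_2^2+\|\nabla v\|_2^2)$, provided $\eps_0$ is small and $R$ is large. Here $c$ does not depend on $\eps_0$, and $\|\eps\|_2\ge d_j$. We fix $\eps_0$ small enough to absorb $d_j^{2+\kappa}$. Young's inequality then gives \eqref{lower}.

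\emph{Step 4: conclusion.} Our hypotheses also hold for every $R'\ge R$. Summing \eqref{lower} and using \eqref{rem}, we obtain
\begin{equation}\label{close}
cB(R')\le Z_{R'}(u(t_+))-Z_{R'}(u(t_-))+C\big((R')^{1-\theta/4}(\alpha^2+B^*)+J(R')^{-4}\big).
\end{equation}
Since $Z_{R'}(\psi)=0$, \eqref{TQ} gives
\begin{equation}\label{Zexp}
Z_{R'}(u)=-\ip\eps{i\Lambda\psi}+O\big((R')^{-2}\|\eps\|_2+R'\|\eps\|_2^2\big).
\end{equation}
Divide \eqref{close} by $R'$ and take the supremum over $R'\ge R$. For $R_0$ large, the term with $B^*$ is absorbed, and $RB^*\lesssim\alpha+R\alpha^2+JR^{-4}$. This contains \eqref{main1}. Inserting it in \eqref{close} with $R'=R$ gives \eqref{main2}.

\subsection{Proof of Lemma \ref{lem:omega}}\label{sub:diff}

From $[\Delta,\Lambda]=2\Delta$ we get $[\Delta,A_R]=-\frac2RA_R\Delta A_R$. Thus on each $I_j$,
\[
ih_t+\Delta h=\mu(1-A_R)N-(1-A_R)m+\frac2RA_R\Delta v .
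\]
Here $m=(\lambda^2-\gamma')\psi+i(\lambda'/\lambda)\Lambda\psi$ on good intervals and $m=0$ on bad ones. The function $h$ jumps only where a good interval meets a bad one, and there it jumps by $\pm(1-A_R)\psi$.

Since $1-A_R=R^{-1}A_R(\Lambda-1)$, \eqref{mod} shows that $\|(1-A_R)m\|_{L^1_tL^2_x}$ and the sum of the $L^2$ norms of the jumps are both at most
\[
CR^{-1}\sum_jd_j\le CR^{-1}(JB(R))^{1/2}\le CR^{\theta/4}(B(R)/R)^{1/2}.
\]

Next, $U_\sigma N=e^{-2\sigma}N(U_\sigma\psi,U_\sigma\eps)$. By \eqref{lip}, \eqref{p1}, \eqref{holder} and \eqref{d1},
\[
\|N-e^\sigma U_{-\sigma}N\|_{X'}\lesssim J^\nu e^{C|\sigma|}(1+R|\sigma|)\,\Omega(R).
\]
Averaging against $Re^{-R\sigma}d\sigma$ on $(0,\infty)$ gives $\|(1-A_R)N\|_{X'}\lesssim J^\nu\Omega(R)$.

We estimate $\|h\|_{X_1}$ by duality. Let $H$ be a test function with $\|H\|_{X_1'}\le1$. Solve $iz_t+\Delta z=H$ with $z(t_+)=0$. Then $\|z\|_\cS\lesssim1$, and between the jumps
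\[
\frac d{dt}\ip{ih}z=\ip{ih_t+\Delta h}z-\ip hH .
\]
By \eqref{smooth}, the commutator term contributes at most
\[
\frac2R\int_I|\ip{\nabla v}{\nabla A_R^*z}|\,dt\lesssim(B(R)/R)^{1/2}.
\]
Integrating in time and collecting terms, we get
\[
\|h\|_{X_1}\lesssim\alpha+R^{\theta/4}(B(R)/R)^{1/2}+J^\nu\Omega(R).
\]
With \eqref{d2} and \eqref{sums}, this gives
\[
\Omega(R)\lesssim R^{-\theta/4}\big(\alpha+(B(R)/R)^{1/2}+\Omega(R)\big).
\]
As $\Omega(R)$ is finite, the last term can be absorbed for $R\ge R_0$. This completes the proof of Theorem \ref{thm:bound}.

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Now $\mu=-1$, $\delta=0$ and $S_{[0,T)}(u)=\infty$. Constants may depend on $u$. If $T<\infty$, write
\[
u(t,x)=(T-t)^{-n/2}e^{-\frac{i|x|^2}{4(T-t)}}\,u^\sharp\Big(\frac1{T-t},\frac x{T-t}\Big).
\]
This transformation preserves the equation \cite{CG}, the mass and the scattering size. So $u^\sharp$ is a non-scattering solution on $[1/T,\infty)$, and it suffices to treat $T=\infty$.

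Divide $[0,\infty)$ into intervals $I_j=[t_j,t_{j+1}]$, $j\ge1$, with $S_{I_j}(u)=\eta$. Corollary \ref{cor:decay} gives
\begin{equation}\label{decay}
\sum_{\ell\le j\le2\ell}d_j^2\lesssim\ell^{-1},\qquad\text{and hence}\qquad\sum_{\ell\le j\le2\ell}d_j\lesssim1 .
\end{equation}
In particular $I_j$ is good for all large $j$, and we consider only such $j$. Put $\lambda_j=\lambda(t_j)$. By \eqref{mod} and \eqref{decay}, the $\lambda_j$ are comparable on each dyadic block of indices, and $\lambda_j\lesssim j^C$. So there is $0<c_0<1/4$ with
\begin{equation}\label{c0}
\sum_j\lambda_j^{8c_0}d_j^2<\infty .
\end{equation}
For each large dyadic $\ell$, choose $j(\ell)\in[\ell+2,2\ell]$ with $d_{j(\ell)}\lesssim1/\ell$.

\begin{lem}\label{lem:mono}
We have $\lambda_i\lesssim\lambda_j$ whenever $i\le j$.
\end{lem}

\begin{proof}
Put $\beta(t)=\ip\eps{i\Lambda\psi}$. Let $t\in I_j$, where $\ell/2<j\le\ell$. Apply \eqref{main2} on $[t,t_{j(\ell)}]$ with $R=\ell^{1-\theta/4}$, after merging $[t,t_{j+1}]$ with $I_{j+1}$. Here $\alpha\lesssim d_j+1/\ell$, and $\alpha\le\ell\alpha^2+1/\ell$. In view of \eqref{Zexp},
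\[
\beta(t)\ge\beta(t_{j(\ell)})-C\ell^{-\theta/8}(\ell d_j^2+\ell^{-1}).
\]
First take $t=t_{j(\ell/2)}$ and sum over dyadic $\ell$. Since $\beta\to0$ at infinity, we obtain $\beta(t_{j(\ell)})\ge-C\ell^{-1-\theta/8}$. It follows that
\begin{equation}\label{beta}
\inf_{I_j}\beta\ge-Cj^{-\theta/8}(jd_j^2+j^{-1}).
\end{equation}
The right side is summable by \eqref{decay}.

On the other hand, \eqref{epseq}, \eqref{alg} and $\ip{\Lambda Q}{|x|^2Q}=-\|xQ\|_2^2$ give
\begin{multline*}
\frac d{dt}\ip\eps{\lambda^2|x|^2\psi}=\|xQ\|_2^2\frac{\lambda'}\lambda-4\lambda^2\beta-\ip{N_2}{i\lambda^2|x|^2\psi}\\
+O\big((|\gamma'-\lambda^2|+|\lambda'/\lambda|)\|\eps\|_2\big).
\end{multline*}
By \eqref{p3}, \eqref{holder} and \eqref{mod}, the last two terms have integral $O(d_j^2)$ over $I_j$. The pairing on the left is bounded, and $\int_{I_j}\lambda^2dt\approx1$. Integrating from $t_i$ to $t_j$ and using \eqref{beta}, we find $\log(\lambda_j/\lambda_i)\ge-C$.
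\end{proof}

Since $T=\infty$, we have $\sum_j\lambda_j^{-2}\approx\sum_j|I_j|=\infty$. Hence there are arbitrarily large $J=j(\ell)$ with $\lambda_J^2\le J^{1+c_0}$. For these $J$, Lemma \ref{lem:mono} and \eqref{c0} give
\begin{equation}\label{Pi}
d_J\lesssim J^{-1},\qquad\Pi:=\sum_{j\le J}\lambda_j^4d_j^2\lesssim\lambda_J^{4-8c_0}\lesssim J^{2-2c_0}.
\end{equation}
We will mollify at the time scale $\tau=J^{-2+c_0}$. For large $J$, this is smaller than $|I_j|$ for all $j\le J+1$.

First we remove the phase rotation. Let $\omega(t)$ be the piecewise linear function with $\omega(t_j)=\lambda_j^2$, and let $\tilde u=e^{-i\int^t\omega}u$. Then
\begin{equation}\label{tu}
i\tilde u_t+\Delta\tilde u=\omega\tilde u-F(\tilde u).
\end{equation}
Apply Lemma \ref{lem:local} on $I_j\cup I_{j+1}$. On this interval $\tilde u=\psi_j+r_j$, where $\psi_j\in\cQ$ is independent of time and has scale $\lambda_j$, and
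\begin{gather}
\|r_j\|_\cS\lesssim d_j,\qquad|\omega-\lambda_j^2|\lesssim\lambda_j^2d_j,\qquad|\omega'|\lesssim\lambda_j^4d_j,\label{rj}\\
i\partial_tr_j+\Delta r_j=\omega r_j+(\omega-\lambda_j^2)\psi_j-N(\psi_j,r_j).\label{rjeq}
\end{gather}

At this point we allow $\nu$ to be decreased, while keeping $\eta$, $\eps_0$, the partition and $c_0$ fixed. The estimate for $r_j$ came from \eqref{lwp}, so it holds for every admissible pair $(p_s,q_s)$. Only the implicit constants change. The next lemma is proved in Subsection \ref{sub:time}.

\begin{lem}\label{lem:time}
There is $C_1=C_1(b)$ with the following property. For every small $\nu$ there is $j_0$ such that, for all large $J$ as above, on $I=[t_{j_0},t_{J+1}]$,
\[
\sup_{0\le y\le\tau}\|\tilde u(\cdot+y)-\tilde u\|_{\cS(I)}\lesssim W:=d_J+J^{C_1\nu}\tau\Pi^{1/2}.
\]
\end{lem}

Fix $\nu$ with $(2C_1+1)\nu<c_0$. By \eqref{Pi},
\begin{equation}\label{small}
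J^\nu W^2/\tau\to0\qquad\text{as }J\to\infty .
\end{equation}
Let $\rho\ge0$ be smooth, supported in $(0,1)$, with integral $1$. Put $f^\av(t)=\int\rho(s)f(t+\tau s)\,ds$ and $v=\tilde u^\av$. Since $\int\rho'=0$, Lemma \ref{lem:time} and \eqref{holder} give, on $I$,
\begin{equation}\label{comm}
\|v_t\|_\cS\lesssim W/\tau,\qquad\|F(\tilde u)^\av-F(v)\|_{X'}\lesssim J^\nu W .
\end{equation}
Conservation of mass gives
\begin{equation}\label{var}
0\le M[Q]-M[v(t)]=\int\rho(s)\|\tilde u(t+\tau s)-v(t)\|_2^2\,ds\lesssim W^2 .
\end{equation}
Moreover $(\omega\tilde u)^\av=\omega^\av v+\zeta$, where
\[
\zeta(t)=\int\rho(s)\big(\omega(t+\tau s)-\omega^\av(t)\big)\big(\tilde u(t+\tau s)-\tilde u(t)\big)ds .
\]
By \eqref{rj}, $\|\zeta\|_2\lesssim\tau\lambda_j^4d_jW$ on $I_j$.

Averaging \eqref{tu} shows that $\Delta v$ is smooth in time with values in $L^2+Y'\subset H^{-1}$. Hence $v\in C^1_tH^1$, and we may compute
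\begin{multline*}
\frac d{dt}\Big(E[v]+\frac{\omega^\av}2\big(M[v]-M[Q]\big)\Big)\\
=\ip{F(\tilde u)^\av-F(v)}{v_t}-\ip\zeta{v_t}+\frac{(\omega^\av)'}2\big(M[v]-M[Q]\big).
\end{multline*}
By \eqref{comm} and \eqref{var}, the $L^1(I)$ norm of the right side is at most
\[
CJ^\nu W^2/\tau+CW^2\sum_{j\le J}\lambda_j^2d_j .
\]
Both the last sum and $\sup_I\omega^\av$ are $O(\lambda_J^2\log J)=O(1/\tau)$. Thus \eqref{small} gives
\begin{equation}\label{cons}
\sup_{t\in I}\big|E[v(t)]-E[v(t_{j_0})]\big|\to0 .
\end{equation}

On $I_J$ we have $v=\psi_J+r_J^\av$. The equation of $\psi_J$ and $\Gamma\ge0$ give
\[
E[v]\le\tfrac12\|\nabla r_J^\av\|_2^2+\tfrac12\lambda_J^2\big(\|r_J^\av\|_2^2+M[Q]-M[v]\big).
\]
Average \eqref{rjeq} and pair it with $r_J^\av$. Using $\|\partial_tr_J^\av\|_2\lesssim d_J/\tau$, \eqref{rj} and \eqref{holder}, we obtain
\[
\int_{I_J}\|\nabla r_J^\av\|_2^2\,dt\lesssim|I_J|(\tau^{-1}+\lambda_J^2)d_J^2+d_J^2\lesssim|I_J|\,d_J^2/\tau .
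\]
So $E[v(t)]\lesssim W^2/\tau$ at some $t\in I_J$. Since $E[v]\ge0$ by \eqref{GN}, \eqref{small} and \eqref{cons} show that $E[v(t_{j_0})]\to0$ as $J\to\infty$.

The time $t_{j_0}$ is fixed and $\tau\to0$, so $v(t_{j_0})\to\tilde u(t_{j_0})$ in $L^2$. Suppose that $\tilde u(t_{j_0})\notin\cQ$. Then Lemma \ref{lem:gap} gives $\|\nabla v(t_{j_0})\|_2\to0$, which forces $\tilde u(t_{j_0})=0$. This is absurd. Hence $u(t_{j_0})\in\cQ$, and $u$ is a standing wave by uniqueness. Only Lemma \ref{lem:time} remains to be proved.

\subsection{Proof of Lemma \ref{lem:time}}\label{sub:time}

Fix $y\in[0,\tau]$. Write $f^y=f(\cdot+y)$ and $w=\tilde u^y-\tilde u$. By \eqref{tu},
\[
iw_t+\Delta w-\omega w=G:=(\omega^y-\omega)\tilde u^y-\big(F(\tilde u^y)-F(\tilde u)\big).
\]
Let $w_*=\|w(t_{J+1})\|_2+\|G\|_{\cN(I)}$, which is finite. The term $\omega w$ can be removed by a time-dependent phase. So the Strichartz estimates, \eqref{smooth} and \eqref{d2} give, for all large $R$,
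\begin{equation}\label{w}
\|w\|_\cS\lesssim w_*,\qquad\|\nabla A_Rw\|_{L^2_{t,x}}\lesssim R^{1/2}w_*,\qquad\|(1-A_R)w\|_X\lesssim R^{-\theta/2}w_* .
\end{equation}
By \eqref{rj}, $\|w(t_{J+1})\|_2\lesssim d_J$. To estimate $G$ we use the inequality
\[
\|f\|_{X'(I)}^2\le J^\nu\sum_j\|f\|_{X'(I_j)}^2 .
\]

On $I_j$ we have $|\omega^y-\omega|\lesssim\tau\lambda_j^4d_j$ and $\tilde u^y=\psi_j+r_j^y$. Hence
\[
\|(\omega^y-\omega)\psi_j\|_{X'(I_j)}\lesssim\tau\lambda_j^2d_j,\qquad\|(\omega^y-\omega)r_j^y\|_{L^1_tL^2_x(I_j)}\lesssim\tau\lambda_j^2d_j^2 .
\]
So the first term of $G$ has $\cN$ norm $O(J^{\nu}\tau\Pi^{1/2})$.

On $I_j$, the second term of $G$ is bounded pointwise by a constant times
\[
|x|^{-b}\Big((|r_j|+|r_j^y|)^k|w|+|\psi_j|^k|(1-A_R)w|+|\psi_j|^k|A_Rw|\Big).
\]
By \eqref{holder} and \eqref{w}, the first two pieces have $X'(I)$ norm at most
\[
C\Big(\Big(\sum_{j\ge j_0}d_j^2\Big)^{k/2}+J^\nu R^{-\theta/2}\Big)w_* .
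\]

For the third piece, rescale so that $\lambda_j=1$. This replaces $\tau$ by $\tau\lambda_j^2$. We apply H\"older's inequality and the fractional Hardy inequality, and split at a frequency $D\ge1$:
\[
\big\||x|^{-b}Q^kA_Rw\big\|_{Y'}\lesssim\big\||x|^{-\theta}A_Rw\big\|_2\lesssim\|A_Rw\|_{\dot H^\theta}\lesssim D^{\theta-1}\|\nabla A_Rw\|_2+D^3\|w\|_{H^{-2}} .
\]
By \eqref{rj} and \eqref{rjeq}, $\partial_tr_j$ has norm $O(d_j)$ in $L_t^{p_\nu'}H^{-2}$ on $I_j\cup I_{j+1}$. So $w=r_j^y-r_j$ has norm $O(\tau\lambda_j^2d_j)$ in the same space on $I_j$. Since $p_\nu'<2$, undoing the scaling gives
\[
\big\||x|^{-b}|\psi_j|^kA_Rw\big\|_{X'(I_j)}\lesssim D^{\theta-1}\|\nabla A_Rw\|_{L^2_{t,x}(I_j)}+D^3\tau\lambda_j^2d_j .
\]

Summing over $j$ and collecting all the terms, we have
\[
w_*\lesssim d_J+J^\nu D^3\tau\Pi^{1/2}+\Big(\Big(\sum_{j\ge j_0}d_j^2\Big)^{k/2}+J^\nu R^{-\theta/2}+J^\nu D^{\theta-1}R^{1/2}\Big)w_* ,
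\]
with a constant independent of $j_0$, $J$ and $y$. Choose $R=J^{4\nu/\theta}$ and $D=(J^{2\nu}R^{1/2})^{1/(1-\theta)}$. For $j_0$ and $J$ large, the last term is absorbed by the left side. Since $J^\nu D^3=J^{C_1\nu}$ with $C_1$ depending only on $\theta$, we get $w_*\lesssim W$. This proves Lemma \ref{lem:time}, and with it Theorem \ref{thm:rigid}.

\begin{thebibliography}{99}\small
\bibitem{AT} L. Aloui and S. Tayachi, Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation, \emph{Discrete Contin. Dyn. Syst.} 41 (2021).
\bibitem{Bourgain} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999).
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential, \emph{J. Funct. Anal.} 203 (2003).
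\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007).
\bibitem{CG} V. Combet and F. Genoud, Classification of minimal mass blow-up solutions for an $L^2$ critical inhomogeneous NLS, \emph{J. Evol. Equ.} 16 (2016).
\bibitem{CET} P. Constantin, W. E and E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{dBF} A. de Bouard and R. Fukuizumi, Stability of standing waves for nonlinear Schr\"odinger equations with inhomogeneous nonlinearities, \emph{Ann. Henri Poincar\'e} 6 (2005).
\bibitem{D12} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, \emph{J. Amer. Math. Soc.} 25 (2012).
\bibitem{D15} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, \emph{Adv. Math.} 285 (2015).
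\bibitem{D16} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$, \emph{Duke Math. J.} 165 (2016).
\bibitem{D23} B. Dodson, A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton, \emph{Ann. PDE} 9 (2023).
\bibitem{D24} B. Dodson, A determination of the blowup solutions to the focusing, quintic NLS with mass equal to the mass of the soliton, \emph{Anal. PDE} 17 (2024).
\bibitem{DM} T. Duyckaerts and F. Merle, Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation, \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem{Genoud} F. Genoud, An inhomogeneous, $L^2$-critical, nonlinear Schr\"odinger equation, \emph{Z. Anal. Anwend.} 31 (2012).
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).
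\bibitem{LS} B. Liu and A. Soffer, The large time asymptotics of nonlinear multichannel Schr\"odinger equations, arXiv:2501.07732.
\bibitem{Liu} X. Liu, Classification of threshold dynamics for the focusing mass-critical inhomogeneous NLS, arXiv:2610.38285.
\bibitem{LMZ} X. Liu, C. Miao and J. Zheng, Global well-posedness and scattering for mass-critical inhomogeneous NLS when $d\ge3$, \emph{Math. Z.} 311 (2025), Paper No. 54.
\bibitem{MMZ} Z. Ma, C. Miao and J. Zheng, Classification of minimal-mass blowup solutions to the mass-critical Hartree equation at the $L^2$-critical level, arXiv:2610.15460.
\bibitem{Merle} F. Merle, Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power, \emph{Duke Math. J.} 69 (1993).
\bibitem{MR} F. Merle and P. Rapha\"el, The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation, \emph{Ann. of Math.} 161 (2005).
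\bibitem{ONeil} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963).
\bibitem{Park} D. Park, Global well-posedness and scattering of the defocusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with radial data, arXiv:2307.07204.
\bibitem{Soffer} A. Soffer, Monotonic local decay estimates, arXiv:1110.6549.
\bibitem{Tao} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, \emph{New York J. Math.} 11 (2005).
\bibitem{Weinstein} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985).
\end{thebibliography}

\end{document}
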